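# Optimal convergence exponents for stable leader election and predicate computation in population protocols

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how fast a finite-state population protocol can converge if it must be *stable*, that is, correct with probability 1. Kosowski and Uznański achieved time $O(n^\varepsilon)$ for each $\varepsilon>0$, with a number of states depending on $\varepsilon$, and asked whether a fixed number of states can give polylogarithmic time.

We determine, up to an additive constant, the number of states needed to converge in time $O(n^\varepsilon)$ with high probability. For leader election it is $\log_2(1/\varepsilon)\pm O(1)$. For majority, parity, and every other semilinear predicate outside one explicit class, it is $2\log_2(1/\varepsilon)\pm O(1)$. The exceptions are the predicates that depend only on which inputs are present, once every present input exceeds some constant. Each of these has a stable finite-state protocol converging in polylogarithmic time.

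Our protocols adapt a tie-breaking device of Calabrese, Doty and Latifi for continuous chemical reaction networks: two vanishing signals compete to set the output, and the one with the slower order of decay wins. We arrange for that signal to win for a long time and then die out, so that a reliable backup has the last word.

## 1 Introduction

A *population protocol* [3] describes $n$ anonymous finite-state agents that meet in random pairs. For instance, the transition $L+L\to L+F$ says that when two leaders meet, one becomes a follower. Time is scaled so that each agent has $\Theta(1)$ meetings per unit. Started from $n$ leaders, this protocol elects a unique leader with probability 1, but takes time $\Theta(n)$ because the last two leaders must find each other.

Population protocols are the chemical reaction networks (CRNs) in which every reaction has two reactants and two products. For large $n$, their behavior over short times follows the mass-action differential equations. In the example, the fraction of leaders obeys $x'=-x^2$ and decays like $1/t$.

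There are two ways to measure running time. A protocol *converges* when its output becomes correct and never changes again. It *stabilizes* when no sequence of meetings could change the output. Convergence can come much earlier, and it is what an observer of the output sees. This paper concerns the convergence time of protocols that stabilize with probability 1.

### 1.1 Fast computation with population protocols: Related work

Finite-state protocols stably decide exactly the semilinear predicates [3, 5]. With an initial leader, they can converge in polylogarithmic time [4]. The leader drives a fast but fallible computation, and also a timer that eventually hands control to a slow, reliable backup.

Without a leader, stabilization takes linear time for leader election [12], for majority [1], and for all predicates that are not eventually constant [6]. This led to protocols whose state sets grow with $n$. Polylogarithmic stabilization is possible with $O(\log\log n)$ states for leader election [13] and $O(\log n)$ states for majority [2, 11]. For majority, $O(\log\log n)$ states suffice for polylogarithmic convergence [7].

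The lower bounds just cited do not apply to convergence. Kosowski and Uznański [14] gave leaderless finite-state protocols for leader election and all semilinear predicates that converge in polylogarithmic time but may err. They also made them stable, at the price of time $O(n^\varepsilon)$ and a number of states depending on $\varepsilon$. They left open which of these problems admit stable finite-state protocols with polylogarithmic convergence. They singled out the task of quickly forming a *junta*: a set of $O(n^{1-\delta})$ marked agents guaranteed not to disappear for good.

Our starting point is the work of Calabrese, Doty and Latifi [8] on continuous CRNs that are correct for all rate constants. To decide whether $a>b$, they let species $A$ push the vote toward yes while an auxiliary species $C$ pushes it toward no. In a tie, $A+B\to\emptyset$ makes $A$ decay like $1/t$, while $3C\to\emptyset$ makes $C$ decay like $t^{-1/2}$. Both vanish, but $C$ wins whatever the constants. Their paper does not consider running time in finite populations.

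### 1.2 Our results

Let $\varepsilon_\Pi(s)$ be the best exponent of $n$ in the convergence time of a stable $s$-state protocol for a problem $\Pi$ (Definition 2.3). Our first main result (Theorem 5.1(a)) is that for leader election
$$\varepsilon_{\mathrm{LE}}(s)=\Theta(2^{-s}).$$
Each additional state thus halves the exponent, up to one overall constant factor.

Our second main result (Theorem 5.1(b)) classifies all semilinear predicates $\phi$. If $\phi$ is an *eventual detection predicate* (Definition 2.1), one stable finite-state protocol converges in polylogarithmic time. Otherwise
$$\varepsilon_\phi(s)=\Theta(2^{-s/2}).$$
This settles the question of [14] for every semilinear predicate. The junta question has a negative answer (Corollary 5.7).

The protocols use the race of [8]. A slowly decaying signal copies the answer of a fast protocol to the output, and a quickly decaying signal copies the answer of a backup. The slow signal wins from time $n^\varepsilon$ on. In a finite population, however, the slow signal eventually becomes extinct, whereas the other can always be regenerated. This reversal gives correctness with probability 1. The lower bounds show that such a regenerating signal is unavoidable and limit how fast it can decay.

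Several other ingredients are borrowed. The fast protocols are those of [14], used as black boxes. Pairing a fast protocol with a backup comes from [4], our predicate backup from [3], and squaring a density through successive levels from [13]. Lemma 5.2 is a quantitative form of the density lemma of [10]. The ordering of transitions and the path surgery in Lemma 5.5 adapt [9, 12], where they are applied to paths ending in stable configurations.

## 2 Preliminaries

For $\mathbf x\in\mathbb N^d$, write $[\mathbf x]=\{i:\mathbf x(i)>0\}$ for its support. Call $\mathbf x$ *$\alpha$-dense* if $\mathbf x(i)\ge\alpha\|\mathbf x\|_1$ for all $i\in[\mathbf x]$.

A predicate $\phi:\mathbb N^d\to\{0,1\}$ is *semilinear* if $\phi^{-1}(1)$ is a finite union of linear sets $\mathbf a+\mathbb N\mathbf p_1+\dots+\mathbb N\mathbf p_j$. Equivalently, it is a Boolean combination of integer conditions $\mathbf w\cdot\mathbf x>h$ and $\mathbf w\cdot\mathbf x\equiv h\pmod m$ (see [3]).

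**Definition 2.1.** A predicate $\phi$ is an *eventual detection predicate* if there is $m$ such that, among inputs whose nonzero coordinates are all at least $m$, the value $\phi(\mathbf x)$ depends only on $[\mathbf x]$.

### 2.1 Population protocols

A protocol has a finite set $Q$ of states, each with an output bit. As in [14], transitions may be random: each ordered pair of states has a distribution over ordered pairs of states. A *transition* $a+b\to c+d$ is an outcome of positive probability, with reactants $a,b$ and products $c,d$. Let $s=|Q|$, so there are at most $s^4$ transitions. The protocol does not depend on $n$.

There are $n\ge4$ agents. Each ordered pair (*initiator*, *responder*) interacts at the times of an independent Poisson process of rate $1/n$. This agrees asymptotically with the usual parallel time.

A *configuration* is the vector of state counts. One configuration *reaches* another if some sequence of transitions leads from the first to the second. The *closure* of $\Gamma\subseteq Q$ is the smallest superset that contains the products of a transition whenever it contains the reactants. A configuration supported in $\Gamma$ reaches only configurations supported in its closure.

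### 2.2 Stable computation and convergence

For a predicate $\phi$, the initial configuration has $\mathbf x(i)$ agents in the $i$th input state and no others. A configuration is *correct* if all agents output $\phi(\mathbf x)$.

For leader election, all agents start in one state, and a configuration is correct if exactly one agent outputs 1. (Swapping the products of a transition does not affect counts, so one can also arrange that a unique leader never changes identity.)

**Definition 2.2.** A configuration is *stably correct* if every configuration it reaches is correct. A protocol is *stable* if, for every input, every reachable configuration can reach a stably correct one. An execution *converges by time $T$* if it is correct at all times $t\ge T$.

An event holds *with high probability* (w.h.p.) if it fails with probability $O(n^{-c})$ for some $c>0$. Constants may depend on the protocol, and asymptotic statements are for large $n$.

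**Definition 2.3.** The *convergence exponent* $\varepsilon_\Pi(s)$ is the infimum of those $\varepsilon$ for which some stable protocol for $\Pi$ with at most $s$ states converges by time $O(n^\varepsilon)$ w.h.p. on every input.

The upper bounds use the following result. The lower bounds do not.

**Theorem 2.4** (Kosowski and Uznański [14]). *For leader election, and for every semilinear predicate, there is a finite-state protocol in which w.h.p. the outputs are correct after polylogarithmic time and no agent's output changes afterward.*

If events occur at conditional rate at most $\rho$, their number in time $t$ is dominated by a Poisson variable of mean $\rho t$. When a rate bound holds only under some condition, we stop the process when the condition first fails. A Poisson variable $Z$ of mean $\mu$ satisfies $\Pr[Z\ge2\mu]\le e^{-\mu/3}$, and $\Pr[Z\ge y]\le2^{-y}$ for $y\ge6\mu$.

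## 3 Fast stable computation with few states

Fix $k\ge2$ and put $\ell=k+15$. Let $\mathcal F$ be the protocol of Theorem 2.4 for the problem at hand. We aim to converge by time $O(T)$, where
$$T=n^{2^{-k}}\le n^{1/4}.$$

The quickly decaying signal needs about $k$ levels. Storing a level alongside a state of $\mathcal F$ would multiply the two state counts. To make the cost additive, some agents hand their data to others and then store only a level.

### 3.1 Two signals with different orders of decay can be generated with $k+O(1)$ states

Each agent initially holds one *guest*, a simulated agent whose data we specify later. Agents have two slots for guests and come in six *kinds*:

- $U$ (the initial kind) and $S$ hold one guest, in the first slot.
- $D_1,D_2,D_3$ hold two guests.
- $V$ (*vacant*) holds none.

Nonvacant agents are *hosts*. With the initiator written first, kinds change as follows:
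$$U+U\to D_1+V,\tag{1}$$
$$D_1+D_1\to D_1+D_2,\tag{2}$$
$$D_2+D_2\to D_2+D_3,\tag{3}$$
$$D_3+V\to S+S.\tag{4}$$
In (1) the responder's guest moves to the initiator. In (4) the initiator's second guest moves to the responder. Using the same letters for counts, we always have $V=D_1+D_2+D_3$.

A vacant agent has a *level* in $\{0,\dots,\ell\}$, initially 0. Levels rise by
$$V_j+V_j\to V_{j+1}+V_{j+1}\qquad(0\le j<\ell),\tag{5}$$
and every other interaction resets a vacant agent to level 0. The agents $V_\ell$ form the quickly decaying signal.

Every agent also starts with a *flag*, which it loses on becoming vacant. A flagged responder that meets a vacant initiator loses its flag with probability $2^{-9}$. Flags are never created. They form the slowly decaying signal, in the role of the species $C$ of [8].

Kinds influence levels and flags, but not conversely. As in [8], we analyze the upstream process first. Put $I(t)=\frac1n\int_0^tV(u)\,du$.

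**Lemma 3.1.** *W.h.p. the following hold.*

*(a) $V(t)\le801\,n/T$ for all $t\ge T/2$.*

*(b) $I(2T)\le200\ln T+1602$.*

*(c) $I(t)\le400\ln n+10\,t/n$ for all $t$.*

*Proof.* Let $\Phi=4U+3D_1+2D_2+D_3$. It starts at $4n$, bounds $V$ from above, and strictly decreases under each of (1)–(4).

If $\Phi=j>10$, the largest of $U,D_1,D_2,D_3$ is some $M\ge\max(2,j/10)$. Since $V\ge D_3$, the rules (1)–(4) then fire at total rate at least $M(M-1)/n\ge j^2/(200n)$. Hence there are independent mean-one exponential variables $\xi_j$ such that the time spent at $\Phi=j$ is at most $200n\,\xi_j/j^2$, for $10<j\le4n$.

Let $m=\lceil800n/T\rceil$. The sum of these bounds over $j>m$ has mean at most $200n/m\le T/4$ and variance at most $(T/4)^2/m$. Chebyshev's inequality gives (a).

For any $m'\ge10$,
$$I(t)\le200\sum_{m'<j\le4n}\frac{\xi_j}{j}+\frac{m't}{n}.$$
For $m'=m$, the sum has mean at most $\ln(4n/m)\le\ln T-1$ and variance at most $1/m$. This gives (b).

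For $m'=10$, the exponential of the sum has mean $\prod_{10<j\le4n}\frac{j}{j-1}\le n$. So the sum exceeds $2\ln n$ with probability at most $1/n$, giving (c). ∎

**Lemma 3.2.** *W.h.p. at least $n/(220\sqrt T)$ agents are flagged throughout $[0,2T]$, and none is flagged after time $t^*=1100\,n\ln n$.*

*Proof.* Condition on the history of every agent's kind. An interaction with a vacant initiator changes no kinds. Hence hosts lose their flags independently, each at rate $2^{-9}V(t)/n$.

Rule (1) fires at most $n/2$ times, so at least $n/2$ agents are never vacant. By Lemma 3.1(b), each of them keeps its flag until time $2T$ with probability $\exp(-2^{-9}I(2T))\ge e^{-4}/\sqrt T$. A Chernoff bound gives the first claim.

The first interaction occurs before time 1 w.h.p., and from then on $V\ge D_1\ge1$. Each flag then survives until $t^*$ with probability at most $\exp(-2^{-9}(t^*-1)/n)\le n^{-2}$. ∎

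Next we show that each level squares the density of the previous one. Once counts fall to $\sqrt n$, we use expectations in place of concentration.

**Lemma 3.3.** *W.h.p. no agent has level $\ell$ during $[T,n^3]$.*

*Proof.* Put $L=10\ln n$ and $t_j=T/2+jL$. Each agent interacts at rate at least 1. A union bound over agents and consecutive intervals of length $L/2$ shows that w.h.p. no agent goes for time $L$ without interacting before time $n^3$.

Define $v_0=801/T$ and $v_{j+1}=\max\{24Lv_j^2,\,n^{-1/2}\}$. We claim that w.h.p.
$$V_j(t)\le v_jn\qquad\text{for all }j\le\ell\text{ and }t\in[t_j,n^3].\tag{6}$$
Lemma 3.1(a) gives the case $j=0$.

Assume (6) for $j$. For $t\ge t_{j+1}$, the count $V_{j+1}(t)$ is at most twice the number of firings of (5) from level $j$ in $[t-L,t]$. These firings have rate at most $v_j^2n$. In a window of length $2L$, their number therefore exceeds $v_{j+1}n/2\ge6\cdot2Lv_j^2n$ with probability at most $2^{-\sqrt n/2}$. A union bound over the windows starting at $t_j,t_j+L,\dots$ proves (6) for $j+1$.

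The numbers $q_j=24Lv_j$ satisfy $q_0\le T^{-1/2}$ and $q_{j+1}=\max\{q_j^2,\,24Ln^{-1/2}\}$. Thus $q_j\le\max\{n^{-2^{j-k-1}},\,24Ln^{-1/2}\}$, and so $v_j\le n^{-1/2}$ for $j\ge k$.

Let $\zeta$ be the first time at which (6) fails or an agent has gone for time $L$ without interacting, capped at $n^3$. Let $B_j$ count the firings of (5) that produce level $j$ during $(t_{j-1},\zeta]$. Each firing puts two agents at level $j$, each for at most time $L$ before $\zeta$. Hence for $k\le j<\ell$,
$$\mathbb E B_{j+1}\le\mathbb E\int_{t_j}^{\zeta}\frac{V_j^2}{n}\,dt\le\frac1{\sqrt n}\,\mathbb E\int_{t_j}^{\zeta}V_j\,dt\le\frac{2L}{\sqrt n}\,\mathbb EB_j,$$
where the integrals are zero if $\zeta<t_j$.

Since $\mathbb EB_k\le n^4$, we get $\mathbb EB_\ell\le n^4(2L/\sqrt n)^{15}\le1/n$. So w.h.p. $\zeta=n^3$ and $B_\ell=0$. Then level $\ell$ is empty on $[t_\ell,n^3]$, and $t_\ell\le T$. ∎

### 3.2 The slowly decaying signal sets the output

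Each guest stores a state of $\mathcal F$, a state of a *backup* to be chosen below, and a bit $\mathsf{out}$. In every interaction the following steps run in order, before any kind, level or flag changes. Here $f>0$ is a small constant.

1. *Fast step.* With probability $f$, choose a uniformly random slot of each agent. If both are occupied, the two guests interact according to $\mathcal F$, in the roles of their hosts.
2. *Backup step.* If the two agents together hold at least two guests, a uniformly random ordered pair of these guests takes a step of the backup.
3. *Fast write.* If the initiator is flagged, each guest of the responder sets $\mathsf{out}$ to its $\mathcal F$-output.
4. *Backup write.* If the initiator is $V_\ell$, each guest of the responder sets $\mathsf{out}$ to its backup output.

Every ordered pair of guests takes backup steps at rate at least $1/(12n)$. The number of host states does not depend on $k$.

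Two guests in the same host never take a fast step together, so $\mathcal F$ does not see its usual scheduler. The decay of $V$ makes this harmless.

**Lemma 3.4.** *For a suitable $f$ independent of $k$, w.h.p. the guests' $\mathcal F$-outputs are correct and constant throughout $[T,t^*]$.*

*Proof.* Let $\mathcal F$ fail with probability $O(n^{-\gamma})$ in Theorem 2.4. An ordered pair of guests in different hosts takes fast steps at rate $f/(4n)$.

Define an *ideal* execution by adding extra fast steps, driven by independent Poisson clocks, at rate $f/(4n)$ for each ordered pair sharing a host. In the ideal execution, $\mathcal F$ runs under its usual scheduler, slowed by a constant factor. The conclusion of the lemma therefore fails there with probability $O(n^{-\gamma})$.

There are $2V(t)$ ordered pairs sharing a host. Given the real execution, the probability of no extra step before $t^*$ is thus $\exp(-fI(t^*)/2)$. In that case the two executions agree up to $t^*$.

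Let $\mathcal E$ be the event that the conclusion fails in the real execution and $I(t^*)\le11400\ln n$. Then
$$\Pr[\mathcal E]\cdot n^{-5700f}=O(n^{-\gamma}).$$
Taking $f\le\gamma/11400$ gives $\Pr[\mathcal E]=O(n^{-\gamma/2})$. By Lemma 3.1(c), $I(t^*)\le11400\ln n$ w.h.p. ∎

**Lemma 3.5.** *(a) W.h.p. the bits $\mathsf{out}$ are constant on $[2T,n^3]$ and equal the correct outputs of Lemma 3.4, and no fast write occurs after time $n^3$.*

*(b) Every reachable configuration can reach one after which kinds never change, no fast write ever occurs, and a backup write to any chosen host can always be performed.*

*Proof.* (a) By Lemma 3.2, each guest receives fast writes at rate $\Omega(T^{-1/2})$ during $[T,2T]$. It receives none with probability $e^{-\Omega(\sqrt T)}$, so w.h.p. every guest receives one. By Lemmas 3.2 and 3.4, every fast write after time $T$ happens before $t^*$ and writes the guest's correct output. By Lemma 3.3, there is no backup write in $[T,n^3]$.

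(b) Apply (1)–(4) until none is applicable, which terminates because $\Phi$ decreases. Over the whole execution, (1) has then fired $\lfloor n/2\rfloor\ge2$ times. So $D_1=D_2=1$, $D_3=0$ and $V=2$. Now let a vacant agent remove all flags. Thereafter the two vacant agents can always meet repeatedly until both have level $\ell$, and one of them can then meet the chosen host. ∎

### 3.3 Leader election needs at most $k+O(1)$ states

**Theorem 3.6.** *There is a constant $c$ such that, for every $k\ge2$, a stable leader election protocol with at most $k+c$ states converges by time $2n^{2^{-k}}$ w.h.p.*

*Proof.* A host outputs 1 if one of its guests has $\mathsf{out}=1$. Vacant agents output 0 and use $\ell+1$ states.

In the backup, every guest starts with a *token*, and its backup output is 1 exactly when it holds one. If at least one of two guests in a backup step holds a token, exactly one holds a token afterward. It is the guest with $\mathsf{out}=1$ if their bits differ, and a previous holder otherwise.

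*Convergence.* By Lemma 3.5(a), w.h.p. one fixed guest $g$ has $\mathsf{out}=1$ throughout $[2T,n^3]$ and all others have 0. In this interval no guest other than $g$ gains a token. W.h.p. each of them takes a backup step with $g$, so at time $n^3$ the only token is at $g$. Later writes are backup writes, and change nothing.

*Stability.* Apply Lemma 3.5(b), and merge all tokens into one. Call a guest *bad* if it has $\mathsf{out}=1$ and no token. The token now moves only from a guest with $\mathsf{out}=0$, so backup steps create no bad guests. A backup write creates none either, and leaves the guests it writes to not bad.

Perform a backup write to every host. No bad guests remain, so the token can no longer move. After one more backup write to the token's host, $\mathsf{out}$ equals the token bit for every guest, and remains so forever. ∎

### 3.4 Semilinear predicates need at most $2k+O(1)$ states

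We use the protocol of [3] as the backup. We include its analysis because our scheduler is not uniform.

**Lemma 3.7.** *Every semilinear $\phi$ has a finite-state protocol with the following property. From any reachable configuration, if each ordered pair takes steps at rate at least $1/(12n)$, it becomes stably correct in expected time $O(n^2)$.*

*Proof.* Write $\phi$ in terms of threshold and remainder conditions. Each participant starts with a token and one value per condition, namely the weight of its input. Remainder values lie in $\{0,\dots,m-1\}$. Threshold values lie in $[-M,M]$, where $M$ exceeds all weights and thresholds in absolute value.

In a step involving a token, one holder becomes the *collector*, and the other participant loses any token it has. For each remainder condition, the collector takes the sum modulo $m$ and leaves 0. For each threshold condition, it takes the sum clipped to $[-M,M]$ and leaves the excess. Both participants output $\phi$ evaluated on the collector's values.

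After at most $n$ merges there is one token. From then on, every step that changes a value decreases the sum of the absolute values held by non-collectors, which is $O(n)$. Whenever a merge or a change is possible, one occurs in expected time $O(n)$.

When no change is possible, the collector holds each remainder exactly. For each threshold, it either holds the exact sum, or holds $\pm M$ while no other value has the opposite sign. Its output is therefore $\phi(\mathbf x)$. Everyone then meets it within expected time $O(n^2)$. ∎

**Theorem 3.8.** *For every semilinear $\phi$ there is a constant $c_\phi$ such that, for every $k\ge2$, a stable protocol for $\phi$ with at most $2k+c_\phi$ states converges by time $3n^{2^{-k}}$ w.h.p.*

*Proof.* Use the backup of Lemma 3.7. A host outputs the bit $\mathsf{out}$ of its first guest. A vacant agent stores an output bit, copied from every host it meets, including in the meeting that makes it vacant. Vacant agents thus use $2(\ell+1)$ states.

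*Convergence.* By Markov's inequality, w.h.p. the backup is stably correct by time $n^3$. With Lemma 3.5(a), all hosts are then correct at all times from $2T$ on. At least half the agents are hosts, so w.h.p. every agent meets a host during $[2T,3T]$. After that the vacant agents are correct too.

*Stability.* Apply Lemma 3.5(b) and run the backup until it is stably correct. Perform a backup write to every host, and let both vacant agents meet a host. No output can change afterward. ∎

## 4 Examples

### 4.1 The race between the signals

Informally, level $j$ has density at most about $t^{-2^j}$, while flags have density at least about $t^{-1/2}$. A typical execution of either protocol runs as follows.

| Time | Behavior |
|---|---|
| before $T$ | Both kinds of write may occur. |
| $T$ to $2T$ | Only fast writes occur, and they reach every guest. |
| by $t^*$ | The flags are extinct. |
| by $n^3$ | The backup agrees with the output. |
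| after $n^3$ | Level $\ell$ reappears, and backup writes confirm the output. |

If $\mathcal F$ errs, the last stage corrects it. It matters that flags decay more slowly than $1/t$. At density $1/t$, a guest would receive only $O(1)$ fast writes in expectation during $[T,2T]$, and many would be missed.

### 4.2 The two classes of predicates

Majority ($x_1>x_2$) and parity of $x_1$ are not eventual detection predicates. By Theorem 5.1 below, both have exponent $\Theta(2^{-s/2})$.

The predicates "$x_1\ge2$" and "$x_1=1$ and $x_2>x_3$" are eventual detection predicates, with $m=2$. The second contains a majority question, but asks it only when the input itself supplies a leader.

## 5 The optimal convergence exponents

We can now state both main results in full.

**Theorem 5.1.** *(a) There is a constant $c$ such that, for all large $s$,*
$$2^{-s-1}\le\varepsilon_{\mathrm{LE}}(s)\le2^{-s+c}.$$

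*(b) Let $\phi$ be semilinear. If $\phi$ is an eventual detection predicate, some stable finite-state protocol for $\phi$ converges in polylogarithmic time w.h.p. Otherwise there is a constant $c$ such that, for all large $s$,*
$$2^{-s/2-2}\le\varepsilon_\phi(s)\le2^{-s/2+c}.$$

The upper bounds on the exponents are Theorems 3.6 and 3.8. The remaining claims are Theorem 5.3 and Corollaries 5.7 and 5.8.

### 5.1 Dense states produce their closure quickly

Fix a protocol. Let $\lambda$ be its smallest transition probability, and put $\kappa=\lambda/2048$.

**Lemma 5.2.** *Suppose every state in $\Gamma$ initially has count at least $\theta n$. Let $q_1,\dots,q_r\notin\Gamma$ be distinct states, where each $q_j$ is a product of a transition with reactants in $\Gamma\cup\{q_1,\dots,q_{j-1}\}$. Suppose $\eta=(\kappa\theta)^{2^r}\ge n^{-1/4}$. Then, with probability $1-O(n^{-1/2})$, all these states have count at least $\eta n$ at time $r$, and the states in $\Gamma$ do so throughout $[0,r]$.*

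*Proof.* Put $\theta_0=\theta$ and $\theta_j=\kappa\theta_{j-1}^2$. Then $\theta_j\ge\eta$ for $j\le r$. Suppose the states in $\Gamma\cup\{q_1,\dots,q_{j-1}\}$ have count at least $\theta_{j-1}n$ at time $j-1$, and consider the next unit of time.

An agent has no interaction with probability at least $e^{-2}$. For each of these states, the expected number of its agents that have no interaction is thus at least $2\theta_jn$.

Choose disjoint sets $X,Y$ of at least $\theta_{j-1}n/4$ agents each, in the two reactant states of the transition producing $q_j$. Call $(u,v)\in X\times Y$ *good* if the only interaction involving $u$ or $v$ is one application of that transition to $(u,v)$. This has probability at least $\lambda e^{-4}/n$, so the expected number of good pairs is at least $2\theta_jn$. Good pairs are disjoint, and each leaves an agent in state $q_j$.

Adding one interaction changes any of these counts by at most 2. The Poincaré inequality for Poisson processes [15, Chapter 18] bounds a variance by the expected squared effect of adding one point, integrated against the intensity. Each count therefore has variance at most $4n$. By Chebyshev's inequality, it falls below $\theta_jn$ with probability at most $4n^{-1/2}$. Take a union bound over states and $j$. ∎

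### 5.2 Positive result: Eventual detection predicates can be decided in polylogarithmic time

The idea is that an abundant input is quickly seen to be abundant, whereas a scarce input can drive a slow timer.

**Theorem 5.3.** *Every semilinear eventual detection predicate has a stable finite-state protocol that converges in polylogarithmic time w.h.p.*

*Proof.* Take $m\ge2$ as in Definition 2.1, and let $\psi([\mathbf x])$ be the value of $\phi$ on the inputs described there. Put $\delta=2^{-m-2}$ and $R=\lceil5/\delta\rceil$.

Each agent remembers its input type and runs both $\mathcal F$ and the backup of Lemma 3.7. It also has a *height*, initially 1. When two agents of the same type and the same height $j<m$ meet, one moves to height $j+1$. An occupied height stays occupied, so type $i$ can reach height $m$ only if $\mathbf x(i)\ge m$. In that case it eventually does.

Each agent keeps three sets of types. In every interaction, both agents replace each set by the union of their two copies.

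- $P$ initially contains the agent's own type.
- $H$ gains the agent's type when it reaches height $m$.
- $\Lambda$ gains type $i$ when the agent's last $R$ interactions as responder all had initiators of type $i$.

If $P\subseteq H$, the agent outputs $\psi(P)$. Otherwise let $i=\min(P\setminus H)$. The agent outputs the backup's answer if $i\in\Lambda$, and the answer of $\mathcal F$ if not.

*Stability.* We can always reach a configuration in which the backup is stably correct, and every agent has $P=\Lambda=[\mathbf x]$ and $H=\{i:\mathbf x(i)\ge m\}$. Such a configuration is stably correct.

*Convergence.* Apply Lemma 5.2 to the heights, with $\theta=n^{-\delta}$ and $r=m-1$. W.h.p. every type with $\mathbf x(i)>n^{1-\delta}$ reaches height $m$ in constant time. Epidemics finish in time $O(\log n)$ w.h.p. [4]. After that, every agent has $P=[\mathbf x]$ and has all these types in $H$.

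If $\mathbf x(i)\le n^{1-\delta}$, the expected number of runs of $R$ initiators of type $i$ completed by time $n^3$ is at most $n^4(2n^{-\delta})^R=O(1/n)$. So w.h.p. no such type enters any set $\Lambda$ before time $n^3$. By then the backup is stably correct w.h.p.

After polylogarithmic time, an agent therefore outputs one of three correct values: $\psi(P)$ when all present types have at least $m$ agents, the answer of $\mathcal F$, or the answer of the stabilized backup. ∎

### 5.3 Negative result: Errors decay at most polynomially

A set of states that is depleted only when two of its members meet decays no faster than $1/t$, like $A$ and $B$ in the tie of [8]. States much rarer than $1/t$ must therefore have been depleted one agent at a time. We show that such states could have been removed entirely. Stability then forces the remaining dense states to be able to regenerate the other output.

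Let $\mathbf M$ be the matrix whose column $\tau$ is the net change in counts under transition $\tau$. Its entries lie in $[-2,2]$. Put $b=2s^4+2$.

**Lemma 5.4.** *Let $\mathbf z=\mathbf y+\mathbf M\mathbf u$, where $\mathbf u$ is a nonnegative integer vector. Suppose every state involved in a transition used by $\mathbf u$ has count at least $b$ in both $\mathbf y$ and $\mathbf z$. Then $\mathbf y$ reaches $\mathbf z$.*

*Proof.* Give the $i$th firing of $\tau$ the label $i/\mathbf u(\tau)$, and fire in order of labels. Just before a firing labeled $\sigma$, each $\tau$ has fired within 1 of $\sigma\mathbf u(\tau)$ times. The configuration is then within $2s^4$ of $(1-\sigma)\mathbf y+\sigma\mathbf z$ in each coordinate. So each needed reactant has count at least 2. ∎

**Lemma 5.5.** *For every protocol and $\alpha>0$ there are constants $A,t_0\ge1$ with the following property. Let $\mathbf x$ be an $\alpha$-dense configuration of size $n$, and let $t_0\le t\le n^{1/4}$. Let $\mathbf z$ be the configuration at time $t$ of the execution from $\mathbf x$, and put*
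$$\Gamma=\{q:\mathbf z(q)\ge n/(At)\}.$$
*Then w.h.p. every $\mathbf x'$ with $[\mathbf x']\subseteq[\mathbf x]$ and $\|\mathbf x'-\mathbf x\|_1\le2$ can reach a configuration supported in $\Gamma$.*

*Proof.* Let $Q'$ be the closure of $[\mathbf x]$. Only states in $Q'$ occur. Put
$$\rho=(\kappa\alpha)^{2^s},\quad t_0=\max(s,1/\rho),\quad\beta=\frac1{16t},\quad K=4s^4(s+1)3^s,\quad A=16K^s.$$

**Two likely events.** By Lemma 5.2, w.h.p. the execution passes, by time $s$, through a configuration $\mathbf y$ in which every state of $Q'$ has count at least $\rho n>\beta n$. Until then, the states in $[\mathbf x]$ keep count at least $\rho n$.

For $\Delta\subseteq Q'$, consider interactions between two agents in $\Delta$ at moments when $\Delta$ has total count at most $\beta n$. Their rate is at most $\beta^2n$, so their number up to time $t$ is dominated by a Poisson variable of mean $\beta n/16$. W.h.p. this number is at most $\beta n/8$ for every $\Delta$.

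Assume both events. The rest of the proof is deterministic.

**Separating rare from dense states.** One of the $s+1$ intervals $(\beta n/K^{j+1},\,\beta n/K^j]$, for $0\le j\le s$, contains no count of $\mathbf z$. Write it as $(h,Kh]$. Then $h=\Omega(n^{3/4})$ and $Kh\le\beta n$.

Let $\Delta=\{q\in Q':\mathbf z(q)\le h\}$. Every other state of $Q'$ has count above $Kh\ge n/(At)$, and so lies in $\Gamma$. It suffices to empty $\Delta$.

**Ordering the rare states.** Let $\Delta'\subseteq\Delta$ be nonempty. Its total count exceeds $\beta n$ in $\mathbf y$ and is at most $sh\le\beta n/4$ in $\mathbf z$.

Consider the part of the execution after the last interaction that takes this count from above $\beta n$ to at most $\beta n$. There the count has a net decrease of at least $3\beta n/4-2$. Interactions with both reactants in $\Delta'$ account for at most $\beta n/4$ of it.

Any other decreasing transition has exactly one reactant in $\Delta'$ and no product in $\Delta'$, and decreases the count by 1. Some such transition therefore occurs at least $\beta n/(4s^4)$ times.

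Start with $\Delta'=\Delta$, remove that reactant, and repeat. This orders $\Delta$ as $d_1,\dots,d_m$ and gives distinct transitions $\tau_1,\dots,\tau_m$ such that:

- $\tau_i$ consumes one $d_i$, and its other reactant and both products lie outside $\{d_i,\dots,d_m\}$;
- $\tau_i$ occurs at least $\beta n/(4s^4)\ge3^s(s+1)h$ times between $\mathbf y$ and $\mathbf z$.

**Adjusting the path.** Put $\mathbf w=\mathbf x'-\mathbf x$. The states in $[\mathbf x]$ remain abundant until $\mathbf y$, so the same transitions lead from $\mathbf x'$ to $\mathbf y+\mathbf w$. Let $\mathbf u$ count the transitions between $\mathbf y$ and $\mathbf z$.

We alter $\mathbf u$ so that the endpoint has exactly $b\,4^{m-i}$ agents in each $d_i$. On $\Delta$, the vector $\mathbf z+\mathbf w$ differs from this target by at most $(s+1)h$ in $\ell_1$ norm.

For $i=m,\dots,1$, add to $\mathbf u(\tau_i)$ the integer, possibly negative, that corrects coordinate $d_i$. This leaves $d_{i+1},\dots,d_m$ unchanged and at most triples the norm of the remaining discrepancy. The corrections thus have total absolute value at most $3^s(s+1)h/2$.

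The corrected vector $\mathbf u'$ is therefore nonnegative. The endpoint $\mathbf z'=\mathbf y+\mathbf w+\mathbf M\mathbf u'$ meets the target on $\Delta$. On $Q'\setminus\Delta$, its counts are at least $Kh-2-3^s(s+1)h\ge b\,4^s$. By Lemma 5.4, $\mathbf y+\mathbf w$ reaches $\mathbf z'$.

**Emptying the rare states.** From $\mathbf z'$, for $i=m,\dots,1$, fire $\tau_i$ until $d_i$ is gone. Later rounds do not recreate $d_i$.

If $N_j$ is the number of firings in the first $j$ rounds, then $N_{j+1}\le3N_j+b\,4^j$. Hence $N_j\le b(4^j-3^j)$.

In round $j$, the other reactant is a state outside $\Delta$ or one not yet treated. It began with count at least $b\,4^j>N_j$, and each firing so far has consumed at most one copy. So every firing is possible, and $\Delta$ ends empty. ∎

**Theorem 5.6.** *Let $Z$ be a set of states, and let $r$ states lie outside $Z$. Let $\mathbf x,\mathbf x',A,t_0$ be as in Lemma 5.5. Suppose that every configuration reachable from $\mathbf x'$ can reach one containing a state of $Z$. If*
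$$t_0\le t\le\frac\kappa A\,n^{2^{-r-2}},$$
*then w.h.p., at some time in $[t,t+r]$, the execution from $\mathbf x$ has at least*
$$n\left(\frac{\kappa}{At}\right)^{2^r}\ge n^{3/4}$$
*agents in $Z$.*

*Proof.* By Lemma 5.5 and the hypothesis, w.h.p. the closure of $\Gamma$ meets $Z$. If $\Gamma$ itself meets $Z$, we are done.

Otherwise, generate the closure one state at a time until the first state of $Z$ appears. Since $\Gamma$ is nonempty and only $r$ states lie outside $Z$, this takes at most $r$ steps. The set $\Gamma$ is determined by the configuration at time $t$. Apply the Markov property and Lemma 5.2 with $\theta=1/(At)$. ∎

**Corollary 5.7.** *Every stable $s$-state leader election protocol w.h.p. takes time $\Omega(n^{2^{-s-1}})$ to converge.*

*Moreover, suppose a finite-state protocol starts with all agents in one state, and every reachable configuration can reach one with a marked agent. Then for every $t=n^{o(1)}$ with $t\ge t_0$, w.h.p. $n^{1-o(1)}$ agents are marked at some time in $[t,t+s]$. So it cannot maintain a junta of size $O(n^{1-\delta})$ from polylogarithmic time on.*

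*Proof.* Apply Theorem 5.6 with $\mathbf x'=\mathbf x$, taking $Z$ to be the leader states or the marked states. In both cases $r\le s-1$. For the first claim, take the largest permitted $t$. ∎

**Corollary 5.8.** *Let $\phi$ be semilinear but not an eventual detection predicate. For every stable $s$-state protocol for $\phi$, there are arbitrarily large inputs on which convergence w.h.p. takes time $\Omega(n^{2^{-s/2-2}})$.*

*Proof.* There are finitely many supports. So for some support $J$, both values of $\phi$ occur on inputs with support $J$ whose smallest nonzero coordinate is arbitrarily large.

For $o\in\{0,1\}$, the set $\{\mathbf x:[\mathbf x]=J,\ \phi(\mathbf x)=o\}$ is semilinear. One of its linear components contains inputs with all coordinates in $J$ arbitrarily large. Let $\mathbf a_o$ be the base of that component and $\mathbf p_o$ the sum of its periods. Then $\mathbf p_o$ is positive on $J$, and $\phi(\mathbf a_o+j\mathbf p_o)=o$ for all $j$.

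For $j\ge1$, walk from $\mathbf a_0+j\mathbf p_0$ to $\mathbf a_1+j\mathbf p_1$ by unit steps inside the box they span. Along the walk, all coordinates in $J$ lie in $[j,Cj]$ for a constant $C$. Some step changes $\phi$. This yields arbitrarily large pairs of $\alpha$-dense inputs, for a fixed $\alpha>0$, that have the same support, are at distance 1, and have different answers.

Some output $o$ is used by at most $s/2$ states. Name each pair $\mathbf x,\mathbf x'$ so that $\phi(\mathbf x)=o$, and let $Z$ be the states with output $1-o$. Stability on $\mathbf x'$ gives the hypothesis of Theorem 5.6, with $r\le s/2$. Take the largest permitted $t$. Then w.h.p. the execution from $\mathbf x$ has agents with the wrong output at or after time $t$. ∎

## 6 Conclusion

A race between two orders of decay turns a fast, fallible protocol into a stable one, and it does so with the optimal number of states up to an additive constant. The factor of two between leader election and predicates appears on both sides. In the protocols, each level must be stored with either output. In the lower bound, only the states with one output can be used to delay the other.

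The lower bounds also hold for expected convergence time, but our upper bounds are proved only with high probability. When $\mathcal F$ errs, recovery can take time $n^{\Theta(k)}$. We conjecture that the same exponents are attainable in expectation.

Our additive constants are large, since they include the states of the protocols of [14], and the exact exponents for small $s$ remain unknown. It would also be natural to seek a classification like Theorem 5.1(b) for numerical functions.
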